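\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short derivation of the periodically wrinkled\\
F\"oppl--von K\'arm\'an plate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Vel\v{c}i\'c's $\Gamma$-convergence
theorem for a nonlinearly elastic plate of thickness $h^2$ with wrinkles of
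amplitude $h^2$ and period $h$, in the F\"oppl--von K\'arm\'an regime. We join
each material point to the mean plane of the plate by a rigid arm. This gives
an exact formula for the strain, from which compactness, the lower bound and
the recovery sequence all follow. No two-scale compactness is needed, and the
hypotheses are those of the original theorem.
\end{abstract}

\section{Introduction}

A basic problem in the theory of thin structures is to obtain two-dimensional
models as limits of three-dimensional elasticity. Le Dret and Raoult \cite{LR}
obtained the membrane model as a $\Gamma$-limit. The models of lower energy,
among them that of F\"oppl and von K\'arm\'an, were derived by Friesecke, James
and M\"uller \cite{FJM1,FJM2} from their geometric rigidity estimate.

Vel\v{c}i\'c \cite{V} treated a plate of thickness $h^2$ around the graph of
$h^2\theta(x_1/h,x_2/h)$, where $\theta$ is periodic, with energy of order $h^8$
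per unit volume. In his limit model a cell problem couples stretching and
bending. His proof expands the gradient of the shell chart and its inverse to
second order, develops two-scale compactness for approximate Hessians, and
identifies the limiting strain by difference quotients across the thickness.
The recovery sequence needs a separate expansion. We know of no other proof of
this theorem. The later papers \cite{NV,HV,V2} concern oscillating materials on
a fixed mid-surface, and use two-scale convergence or equi-integrable
modifications of sequences. Wrinkles in the linear Koiter theory are studied in
\cite{AJMT,HMP}.

Here we prove the theorem of \cite{V}, Theorem \ref{main} below, by a shorter
route. We write the position of a material point as a point of the \emph{flat}
mean plane plus an arm, and we let the arm turn with the local rotation. When
this decomposition is differentiated, the derivatives of the arm cancel. What
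remains is the exact strain formula \eqref{key}. Read in one direction it gives
compactness and the structure of the strain, and read in the other it gives the
recovery sequence. For the lower bound we test the formula against the stress
of the cell problem. The second-order expansions of the chart, the two-scale
lemmas and the difference quotients all become unnecessary. Apart from textbook
facts, the only result we quote is geometric rigidity. We also prove the two
steps for which \cite{V} refers to the flat case, namely the approximation by
rotations and the convergence of minimizers.

Several ingredients are borrowed. The approximation by rotations, the truncation
in the lower bound and the treatment of the loads follow \cite{FJM1,FJM2}. Our
decomposition is a variant of that of Blanchard and Griso \cite{BG}, whose arms
start on the mid-surface. The corrected in-plane displacement is due to
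Vel\v{c}i\'c, and it suggested starting the arms on the mean plane. Oscillating
test functions are due to Murat and Tartar \cite{MT}. Their combination with
convexity is classical \cite{JKO}, as is their use for linear plates (see
\cite{ELLS} and its references).

Throughout the paper $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and
$\alpha\in\{1,2\}$. For $a\in\R^3$ we put $a'=(a_1,a_2)$, and $B''$ is the upper
left $2\times2$ block of a $3\times3$ matrix $B$. Planar vectors and matrices
are extended by zeros when necessary, and $A\cdot B=\tr(A^\top B)$. We write
$T=(-\frac12,\frac12)$ and $Y=\R^2/\mathbb Z^2$. The variable in $Y$ is $\xi$,
and $\langle\cdot\rangle$ is the mean over $Y$. For a function $g$ on $Y$ or
$Y\times T$, a \emph{subscript} $h$ means
\[
g_h(x)=g(x'/h,x_3).
\]
A norm without an index is the $L^2$ norm. Constants do not depend on $h$.

\section{Setting up the problem}

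Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary,
let $\Omega=\omega\times T$, and let $\theta\in C^2(Y)$. We put
\[
\eps=h^2,\qquad \theta_0=\theta-\langle\theta\rangle,\qquad
t(\xi,x_3)=\theta_0(\xi)+x_3 .
\]
The plate occupies $\hat\Omega^h=\Theta^h(\omega\times\eps T)$, where
\[
\Theta^h(x',s)=(x',\eps\theta_h)+s\,n^h(x'),\qquad
n^h=\frac{(-h(\nabla\theta)_h,\,1)}{(1+\eps|\nabla\theta|_h^2)^{1/2}} .
\]
Since $|n^h-e_3|\le Ch$ and $|\nabla n^h|\le C$, we have
$|\nabla\Theta^h-\Id|\le Ch$ on the convex slab $\R^2\times\eps T$. Hence for
small $h$ the map $\Theta^h$ is a $C^1$ diffeomorphism onto its image, with
bi-Lipschitz constant at most $2$. From now on $0<h\le h_0$, with $h_0$ small
enough.

We parametrize the plate over $\Omega$ by
\begin{equation}\label{Phi}
\Phi^h(x)=\Theta^h(x',\eps x_3)=(x',\eps\langle\theta\rangle)+d^h(x),
\qquad d^h=\eps\big((\theta_0)_he_3+x_3n^h\big).
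\end{equation}
The vector $d^h$ is the arm. With
$\nabla_h=(\partial_1,\partial_2,\eps^{-1}\partial_3)$ we have, uniformly in $x$,
\begin{equation}\label{geo}
\nabla_h\Phi^h=\Id+O(h),\qquad d^h=\eps t_he_3+O(\eps h),\qquad
\int_Td^h\,dx_3=\eps(\theta_0)_he_3 .
\end{equation}
The Jacobian $j^h=\det\nabla_h\Phi^h$ is a quadratic polynomial in $\eps x_3$
with bounded coefficients. Its constant term is the area element
$(1+\eps|\nabla\theta|_h^2)^{1/2}$, so
\begin{equation}\label{jac}
j^h=1+O(\eps),\qquad
\int_Tj^h\,dx_3=1+\frac\eps2|\nabla\theta|_h^2+O(\eps^2).
\end{equation}

The stored energy $W:\R^{3\times3}\to[0,\infty]$ is a Borel function such that
\begin{itemize}
\item[i)] $W$ is $C^2$ near $\SO(3)$ and vanishes on $\SO(3)$;
\item[ii)] $W(RF)=W(F)$ for all $F$ and all $R\in\SO(3)$;
\item[iii)] $W(F)\ge c\dist^2(F,\SO(3))$ for all $F$, with $c>0$.
\end{itemize}
For $y\in H^1(\hat\Omega^h;\R^3)$ we always write $F=(\nabla y)\circ\Phi^h$, so
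that $\nabla_h(y\circ\Phi^h)=F\nabla_h\Phi^h$. The scaled strain energy is
\[
I^h(y)=\frac1{h^{10}}\int_{\hat\Omega^h}W(\nabla y)
      =\frac1{\eps^4}\int_\Omega W(F)\,j^h\,dx .
\]
Let
\[
Q_3(B)=D^2W(\Id)(B,B),\qquad
Q_2(G)=\min_{g\in\R^3}Q_3(G+g\otimes e_3)\quad(G\in\R^{2\times2}).
\]
By i)--iii), these forms depend only on the symmetric part of their argument and
are positive definite on symmetric matrices. In particular $Q_3(B)\ge Q_2(B'')$,
and the minimizing $g$ is a linear function of $\sym G$. We write
$Q_2(G)=\mathbb CG\cdot G$ for symmetric $G$, with $\mathbb C$ self-adjoint on
$\R^{2\times2}_{\sym}$.

For $(G,K)\in P:=\R^{2\times2}_{\sym}\times\R^{2\times2}_{\sym}$ the cell problem
of \cite{V} is
\begin{equation}\label{QH}
Q_2^H(G,K)=\min_{u_1,v_1}\int_Y\Big(
Q_2\big(G+\theta_0K+\sym\nabla u_1-\theta_0\nabla^2v_1\big)
+\frac1{12}Q_2(\nabla^2v_1)\Big)d\xi ,
\end{equation}
where $u_1\in H^1(Y;\R^2)$ and $v_1\in H^2(Y)$ have mean zero. The limit energy
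of $(u,v)\in H^1(\omega;\R^2)\times H^2(\omega)$ is
\[
I_0^L(u,v)=\frac12\int_\omega Q_2^H\big(p(u,v)\big)
+\frac1{24}\int_\omega Q_2(\nabla^2v),\qquad
p(u,v)=\Big(\sym\nabla u+\frac12\nabla v\otimes\nabla v,\,-\nabla^2v\Big).
\]
Section 3 contains two lemmas on periodic fields. In Section 4 we prove
compactness, the lower bound and the upper bound, and then the main theorem.

\section{Oscillating test functions}

We use the usual rules for averaging periodic functions. If
$g\in L^r(Y\times T)$ with $r\in\{1,2\}$, then
\begin{equation}\label{avg}
\|g_h\|_{L^r(\Omega)}\le C\|g\|_{L^r(Y\times T)},\qquad
g_h\wto\langle g\rangle\quad\text{in }L^r(\Omega).
\end{equation}
Also $\int_\Omega g(x,x'/h)\,dx\to\int_{\Omega\times Y}g$ for $g$ continuous on
$\overline\Omega\times Y$. Splitting $g\in L^2(Y\times T)$ into a bounded part
and a part of small norm, we see from \eqref{avg} that
\begin{equation}\label{equi}
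\|g_h\|_{L^2(E^h)}\to0\qquad\text{whenever }E^h\subset\Omega,\ |E^h|\to0 .
\end{equation}

\begin{lemma}\label{cell}
For $p=(G,K)\in P$, problem \eqref{QH} has a unique minimizer $(u_1,v_1)$, and
it is linear in $p$. Put
\[
S_p=G+\sym\nabla u_1+t\,(K-\nabla^2v_1),\qquad
N_p=\int_T\mathbb CS_p\,dx_3,\qquad M_p=\int_Tt\,\mathbb CS_p\,dx_3,
\]
and let $\cQ(q,p)=\int_{Y\times T}\mathbb CS_q\cdot S_p$ for $q\in P$. Then
$\cQ(p,p)=Q_2^H(G,K)+\frac1{12}Q_2(K)$, and
\begin{equation}\label{EL}
\dv N_q=0,\qquad \dv\dv M_q=0,\qquad
\cQ(q,p)=\langle N_q\rangle\cdot G+\langle M_q\rangle\cdot K .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic part of the functional in \eqref{QH} controls
$\|\nabla^2v_1\|^2$, and therefore also $\|\sym\nabla u_1\|^2$. On the torus,
integration by parts gives $\|\nabla u_1\|^2\le2\|\sym\nabla u_1\|^2$. The first
claim now follows from the Poincar\'e inequality and the Lax--Milgram lemma.

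We have $\int_Tx_3=0$, $\int_Tx_3^2=\frac1{12}$ and
$\langle\nabla^2v_1\rangle=0$. Hence, for arbitrary $(u_1,v_1)$, the integral
\[
\int_{Y\times T}Q_2\big(G+\sym\nabla u_1+t(K-\nabla^2v_1)\big)
\]
equals the integral in \eqref{QH} plus $\frac1{12}Q_2(K)$. This gives the value
of $\cQ(p,p)$. It also shows that the Euler--Lagrange equation for the datum $q$
is
\[
\int_{Y\times T}\mathbb CS_q\cdot(\sym\nabla\phi-t\nabla^2\psi)=0
\qquad\text{for all }\phi\in H^1(Y;\R^2),\ \psi\in H^2(Y).
\]
Taking $\psi=0$, then $\phi=0$, and then $(\phi,\psi)$ equal to the minimizer
for $p$, we obtain \eqref{EL}.
\end{proof}

In particular,
\begin{equation}\label{IL}
I_0^L(u,v)=\frac12\int_\omega\cQ(p,p)\,dx',\qquad p=p(u,v)\in L^2(\omega;P).
\end{equation}
The next lemma is of div--curl type. Its third assertion is a dual form of the
two-scale lemma for approximate Hessians in \cite[Section 3]{V}, whose proof
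also tests against fields with $\dv\dv M=0$.

\begin{lemma}\label{divcurl}
Let $u^h\wto u$ and $b^h\wto\nabla v$ in $H^1(\omega;\R^2)$, let $v^h\to v$ in
$H^1(\omega)$, and let $r^h\in H^1(\Omega;\R^2)$. Suppose that
\[
\|b^h-\nabla v^h\|+\|r^h\|=o(h),\qquad\|\nabla'r^h\|\le C .
\]
Let $\sigma\in L^2(Y\times T;\R^{2\times2}_{\sym})$ and
$N,M\in L^2(Y;\R^{2\times2}_{\sym})$, with $\dv N=0$ and $\dv\dv M=0$. Then for
every $\varphi\in C_c^\infty(\omega)$,
\begin{gather*}
\int_\Omega\varphi\,\sigma_h\cdot\nabla'r^h\to0,\qquad
\int_\omega\varphi\,N_h\cdot\nabla u^h\to
\int_\omega\varphi\,\langle N\rangle\cdot\nabla u,\\
\int_\omega\varphi\,M_h\cdot\nabla b^h\to
\int_\omega\varphi\,\langle M\rangle\cdot\nabla^2v .
\end{gather*}
\end{lemma}

\begin{proof}
The three gradients are bounded in $L^2$, and mollification on $Y$ preserves the
equations for $N$ and $M$. By the bound in \eqref{avg} we may therefore take
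$\sigma,N,M$ smooth. By the weak convergence in \eqref{avg} we may subtract
$u,v,\nabla v$ from $u^h,v^h,b^h$, and so assume that $u=0$ and $v=0$.

Now $r^h,u^h,b^h,v^h,\nabla v^h$ all tend to $0$ in $L^2$. Up to terms that tend
to $0$ in $L^2$, the fields $\varphi\nabla'r^h$, $\varphi\nabla u^h$ and
$\varphi\nabla b^h$ are thus the $x'$-gradients of
\[
\varphi r^h,\qquad\varphi u^h,\qquad
\varphi b^h+v^h\nabla\varphi=\nabla(\varphi v^h)+\varphi(b^h-\nabla v^h).
\]
We integrate by parts in $x'$ and use $\dv N=0$ and $\dv\dv M=0$. Up to $o(1)$,
the three integrals become
\[
-\frac1h\int_\Omega(\dv_\xi\sigma)_h\cdot\varphi r^h,\qquad 0,\qquad
-\frac1h\int_\omega(\dv M)_h\cdot\varphi(b^h-\nabla v^h).
\]
These tend to $0$.
\end{proof}

\section{$\Gamma$-convergence}

The following estimate is \cite[Theorem 3.1]{FJM1}. For the uniformity of the
constant see also \cite{FJM2}.

\begin{theorem}[geometric rigidity]\label{rig}
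Let $U\subset\R^3$ be a bounded Lipschitz domain. For every $y\in H^1(U;\R^3)$
there is $Q\in\SO(3)$ such that
\[
\|\nabla y-Q\|_{L^2(U)}\le C(U)\,\|\dist(\nabla y,\SO(3))\|_{L^2(U)} .
\]
The constant does not change under dilations of $U$, and one constant serves for
any family of domains that are bi-Lipschitz equivalent with uniform constants.
\end{theorem}

\begin{lemma}\label{rot}
There are $C,\kappa>0$ with the following property. Let
$y\in H^1(\hat\Omega^h;\R^3)$ and $\delta=\|\dist(F,\SO(3))\|_{L^2(\Omega)}$.
Then there is $\bar R\in\SO(3)$ with $\|F-\bar R\|\le C\delta/\eps$. If
$\delta\le\kappa\eps$, there is in addition $R\in H^1(\omega;\SO(3))$ such that
\[
\|F-R\|\le C\delta,\qquad\|R-\bar R\|_{H^1}\le C\delta/\eps,\qquad
\int_\omega\bar R^\top R\ \text{ is symmetric}.
\]
\end{lemma}

\begin{proof}
Let $\omega(a,\rho)=\{x'\in\omega:|x'-a|<\rho\}$. Since $\omega$ is Lipschitz,
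there is $L$ such that for all $a\in\omega$ and all small $\eps$,
\[
|\omega(a,\eps/2)|\ge\eps^2/L,\qquad
\omega(a,2\eps)\subset\omega_a\subset\omega(a,L\eps),
\]
where $\omega_a$ is an $L$-bi-Lipschitz image of $(0,\eps)^2$. Indeed, away from
$\partial\omega$ one takes a square. Near $\partial\omega$, in coordinates in
which $\omega$ is locally $\{x_2>\gamma(x_1)\}$, one takes
$\{|x_1-a_1|<2\eps,\ 0<x_2-\gamma(x_1)<C\eps\}$. Theorem \ref{rig} on
$\Theta^h(\omega_a\times\eps T)$ gives $Q_a\in\SO(3)$ with
\[
\int_{\omega(a,2\eps)\times T}|F-Q_a|^2\le C\eta(a),\qquad
\eta(a):=\int_{\omega(a,L\eps)\times T}\dist^2(F,\SO(3)).
\]
We average $F$ at the scale $\eps$:
\[
\tilde R(x')=\int_\Omega k(x',z')F(z)\,dz,\qquad
k(x',z')=\frac{(\eps-|x'-z'|)_+}{\int_\omega(\eps-|x'-s|)_+\,ds}.
\]
The kernel has integral $1$ in $z'$, vanishes for $|x'-z'|\ge\eps$, and
satisfies $k+\eps|\nabla_{x'}k|\le C\eps^{-2}$. By the Cauchy--Schwarz
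inequality,
\begin{equation}\label{loc}
|\tilde R-Q_a|^2+\eps^2|\nabla\tilde R|^2\le C\eps^{-2}\eta(a)
\qquad\text{on }\omega(a,\eps).
\end{equation}
Hence
$\int_{\omega(a,\eps)\times T}(|F-\tilde R|^2+\eps^2|\nabla\tilde R|^2)\le C\eta(a)$.
Integration over $a\in\omega$ and Fubini's theorem give
$\|F-\tilde R\|+\eps\|\nabla\tilde R\|\le C\delta$.

By \eqref{loc} we also have $\dist(\tilde R,\SO(3))\le C\delta/\eps$ everywhere.
If $\delta\le\kappa\eps$ with $\kappa$ small, the nearest point projection onto
$\SO(3)$ is smooth, with bounded derivative, near the values of $\tilde R$. Let
$R$ be the projection of $\tilde R$. Then $|\nabla R|\le C|\nabla\tilde R|$ and
$|R-\tilde R|\le|\tilde R-F|+\dist(F,\SO(3))$, so
$\|F-R\|+\eps\|\nabla R\|\le C\delta$. Let $\bar R$ minimize $\|R-Q\|$ over the
constants $Q\in\SO(3)$. The first order condition says that
$\int_\omega\bar R^\top R$ is symmetric. By the Poincar\'e inequality,
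\[
\|R-\bar R\|^2\le\frac1{|\omega|}\int_\omega\|R-R(a)\|^2\,da\le C\|\nabla R\|^2 .
\]
This proves all the claims when $\delta\le\kappa\eps$. Otherwise we take
$\bar R=\Id$, since then $\|F-\Id\|\le\delta+C\le C\delta/\eps$.
\end{proof}

Note that $\delta\le C\eps^2I^h(y)^{1/2}$, by iii) and \eqref{jac}.

\subsection{Compactness result}

With any pair $y\in H^1(\hat\Omega^h;\R^3)$, $R\in H^1(\omega;\SO(3))$ we
associate a displacement $w\in H^1(\Omega;\R^3)$, a scaled rotation $A$ and a
scaled strain $B$, defined by
\begin{equation}\label{dec}
y\circ\Phi^h=(x',\eps\langle\theta\rangle)+w+R\,d^h,\qquad
R=\Id+\eps A,\qquad \eps^2B=(F-R)\nabla_h\Phi^h .
\end{equation}
The corrected in-plane displacement and the out-of-plane displacement of
\cite{V} are
\begin{equation}\label{uv}
\begin{aligned}
u^h&=\frac1{\eps^2}\Big(\int_T(y\circ\Phi^h)'\,dx_3-x'
      -\eps(\theta_0)_h(Re_3)'\Big)=\frac1{\eps^2}\int_Tw'\,dx_3,\\
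v^h&=\frac1\eps\int_Ty_3\circ\Phi^h\,dx_3-\theta_h
     =\frac1\eps\int_Tw_3\,dx_3+\eps(\theta_0)_hA_{33}.
\end{aligned}
\end{equation}
In each line the second equality follows from \eqref{geo}.

\begin{lemma}\label{strain}
We have the exact identities
\begin{equation}\label{key}
\eps^2Be_\alpha=\partial_\alpha w-\eps Ae_\alpha+\eps(\partial_\alpha A)\,d^h,
\qquad \eps^3Be_3=\partial_3w .
\end{equation}
At all points where $|A|+|B|\le1/h$ we have
\begin{equation}\label{taylor}
\eps^{-4}W(F)\,j^h=\tfrac12Q_3(B)+o(1)|B|^2,
\end{equation}
where $o(1)\to0$ as $h\to0$, uniformly in $x$, $y$ and $R$.
\end{lemma}

\begin{proof}
Differentiating \eqref{dec} and \eqref{Phi} we get
\[
F\partial_\alpha\Phi^h=e_\alpha+\partial_\alpha w+(\partial_\alpha R)d^h
+R\,\partial_\alpha d^h,\qquad
R\,\partial_\alpha\Phi^h=Re_\alpha+R\,\partial_\alpha d^h .
\]
Subtraction gives the first identity. The second follows from
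$F\partial_3\Phi^h=\partial_3w+R\,\partial_3\Phi^h$.

If $|A|+|B|\le1/h$, then $R=\Id+O(h)$ and $\eps^2|B|\le h^3$. By \eqref{geo},
\[
R^\top F=\Id+\eps^2R^\top B(\nabla_h\Phi^h)^{-1}=\Id+\eps^2\big(B+O(h)|B|\big).
\]
Since $W(F)=W(R^\top F)$, Taylor's formula at $\Id$ and \eqref{jac} give
\eqref{taylor}.
\end{proof}

We call a sequence of pairs $(y^h,R^h)$, $h\to0$, \emph{admissible} if
$\|B^h\|+\|A^h\|_{H^1}\le C$. Equivalently, $\|F^h-R^h\|\le Ch^4$ and
$\|R^h-\Id\|_{H^1}\le Ch^2$, which are the bounds required in \cite{V}. For such
a sequence we put
\[
b^h=-(A^he_3)',\qquad r^h=\eps^{-2}(w^h)'-u^h .
\]

\begin{lemma}\label{comp}
\textup{(a)} Let $I^h(y^h)\le C$. For small $h$ there are $\bar R^h\in\SO(3)$,
$c^h\in\R^3$ and $R^h\in H^1(\omega;\SO(3))$ such that, with
$\tilde y^h=(\bar R^h)^\top y^h-c^h$, the sequence $(\tilde y^h,R^h)$ is
admissible and its displacements $u^h,v^h$ are bounded in $H^1$.

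\textup{(b)} Let an admissible sequence satisfy $(u^h,v^h)\to(u,v)$ in $L^2$.
Then $v\in H^2(\omega)$ and
\begin{equation}\label{conv}
u^h\wto u,\qquad v^h\to v,\qquad
A^h\wto e_3\otimes\nabla v-\nabla v\otimes e_3\qquad\text{in }H^1 .
\end{equation}
Moreover $u^h,v^h,b^h,r^h$ satisfy the hypotheses of Lemma \ref{divcurl}, and
\begin{equation}\label{split}
\sym(B^h)''=\sym\big(\nabla u^h-t_h\nabla b^h+\nabla'r^h\big)
+\tfrac12\nabla v\otimes\nabla v+o(1)\qquad\text{in }L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to the $L^2$ norm. We first derive estimates
that hold for every admissible sequence. Since $R^h$ is orthogonal and
$H^1(\omega)\subset L^4(\omega)$,
\begin{equation}\label{symA}
\sym A^h=-\frac\eps2(A^h)^\top A^h=O(\eps).
\end{equation}
By \eqref{geo}, the in-plane components of \eqref{key} read
\begin{equation}\label{block}
(B^h)''=\nabla u^h+\nabla'r^h-\eps^{-1}(A^h)''-t_h\nabla b^h+O(h),\qquad
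\partial_3r^h=\eps(B^he_3)' .
\end{equation}
We have $\int_Tr^h\,dx_3=0$. We average the first equation over $T$ and subtract
the average from it, and we apply the Poincar\'e inequality on $T$ to the
second. This gives
\begin{equation}\label{ur}
\nabla u^h=\eps^{-1}(A^h)''+O(1),\qquad\nabla'r^h=O(1),\qquad r^h=O(\eps).
\end{equation}
In particular $\sym\nabla u^h=O(1)$. Next we differentiate
$\eps v^h=\int_T(y^h\circ\Phi^h-\Phi^h)_3\,dx_3$. Using
$(F^h-\Id)\partial_\alpha\Phi^h=\eps A^h\partial_\alpha\Phi^h+\eps^2B^he_\alpha$
and then \eqref{symA}, we find
\begin{equation}\label{vb}
\partial_\alpha v^h=A^h_{3\alpha}+h(\partial_\alpha\theta)_hA^h_{33}+O(\eps)
=b^h_\alpha+O(\eps).
\end{equation}

(a) Lemma \ref{rot} applies to $y^h$ with $\delta\le C\eps^2$ and gives $\bar R$
and $R$. Put $\bar R^h=\bar R$ and $R^h=\bar R^\top R$, and choose $c^h$ so that
$u^h$ and $v^h$ have mean zero. Then $(\tilde y^h,R^h)$ is admissible and
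$\int_\omega A^h$ is symmetric. By \eqref{ur}, the skew part of
$\int_\omega\nabla u^h$ is bounded, so $u^h$ is bounded in $H^1$ by Korn's
inequality. The bound on $v^h$ follows from \eqref{vb} and the Poincar\'e
inequality.

(b) Korn's inequality $\|u^h\|_{H^1}\le C(\|u^h\|+\|\sym\nabla u^h\|)$ gives
$u^h\wto u$ in $H^1$. Hence $(A^h)''=O(\eps)$ by \eqref{ur}. The sequence $b^h$
is bounded in $H^1$ and, by \eqref{vb}, tends to $\nabla v$ in distributions. It
therefore converges weakly in $H^1$ and strongly in $L^2$. Thus $v\in H^2$, and
$v^h\to v$ in $H^1$ by \eqref{vb}. Together with \eqref{symA}, these facts
identify the limit of every entry of $A^h$ and prove \eqref{conv}. The remaining
hypotheses of Lemma \ref{divcurl} follow from \eqref{ur} and \eqref{vb}, because
$\eps=o(h)$. Finally $A^h$ converges strongly in $L^4$, so
\[
-\eps^{-1}\sym(A^h)''=\tfrac12\big((A^h)^\top A^h\big)''
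\to\tfrac12\nabla v\otimes\nabla v\qquad\text{in }L^2 .
\]
Now \eqref{split} is the symmetric part of \eqref{block}.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{lower}
If $(y^h,R^h)$ is admissible and $(u^h,v^h)\to(u,v)$ in $L^2$, then
\[
\liminf_{h\to0}I^h(y^h)\ge I_0^L(u,v).
\]
\end{theorem}

\begin{proof}
Let $q_1,\dots,q_6$ be a basis of $P$, and let $q=\sum_i\varphi_iq_i$ with
$\varphi_i\in C_c^\infty(\omega)$. The test strain
$\Sigma^h=\sum_i\varphi_i\,(S_{q_i})_h$ is bounded in $L^2(\Omega)$. By
convexity,
\[
\tfrac12Q_3(B^h)\ge\tfrac12Q_2\big((B^h)''\big)
\ge\mathbb C\Sigma^h\cdot\sym(B^h)''-\tfrac12Q_2(\Sigma^h).
\]
The set $E^h=\{|A^h|+|B^h|>1/h\}$ has measure at most $Ch^2$, so
$\|\Sigma^h\|_{L^2(E^h)}\to0$ by \eqref{equi}. Hence the integral of the
right-hand side over $E^h$ tends to $0$. We use $W\ge0$ on $E^h$ and
\eqref{taylor} on its complement, and obtain
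\[
I^h(y^h)\ge\int_\Omega\mathbb C\Sigma^h\cdot\sym(B^h)''
-\frac12\int_\Omega Q_2(\Sigma^h)-o(1).
\]
By \eqref{avg}, $\int_\Omega Q_2(\Sigma^h)\to\int_\omega\cQ(q,q)$. By
\eqref{split}, the first integral equals, up to $o(1)$,
\[
\sum_i\int_\omega\varphi_i\Big((N_{q_i})_h\cdot
\big(\nabla u^h+\tfrac12\nabla v\otimes\nabla v\big)
-(M_{q_i})_h\cdot\nabla b^h\Big)
+\sum_i\int_\Omega\varphi_i\,(\mathbb CS_{q_i})_h\cdot\nabla'r^h .
\]
By Lemma \ref{divcurl}, \eqref{avg} and \eqref{EL}, this tends to
$\int_\omega\cQ(q,p)$, where $p=p(u,v)$. Therefore
\[
\liminf_{h\to0}I^h(y^h)\ge\int_\omega\Big(\cQ(q,p)-\frac12\cQ(q,q)\Big).
\]
We let $q\to p$ in $L^2(\omega;P)$ and use \eqref{IL}.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{upper}
For every $(u,v)\in H^1(\omega;\R^2)\times H^2(\omega)$ there is an admissible
family $(y^h,R^h)$, defined for all small $h$, which satisfies \eqref{conv} and
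$I^h(y^h)\to I_0^L(u,v)$.
\end{theorem}

\begin{proof}
For $\zeta=(u,v,u_1,v_1,g)$ in the space
\[
Z=H^1(\omega;\R^2)\times H^2(\omega)\times L^2(\omega;H^1(Y;\R^2))
\times L^2(\omega;H^2(Y))\times L^2(\Omega\times Y;\R^3)
\]
we put
\[
B_\zeta(x,\xi)=\nabla u+\nabla_\xi u_1+\tfrac12\nabla v\otimes\nabla v
-t\,(\nabla^2v+\nabla_\xi^2v_1)+g\otimes e_3 .
\]
The map $\zeta\mapsto B_\zeta$ is continuous from $Z$ to $L^2(\Omega\times Y)$.

Suppose first that $\zeta$ is smooth up to the boundary. Let
\[
U=u+hu_1(x',x'/h),\qquad V=v+h^2v_1(x',x'/h),\qquad
\Lambda=e_3\otimes\nabla V-\nabla V\otimes e_3 .
\]
We define $y^h$ by \eqref{dec}, with
\[
R^h=\exp(\eps\Lambda),\qquad
w^h=(\eps^2U,\eps V)+\eps^3\int_0^{x_3}g(x',s,x'/h)\,ds .
\]
The error terms below are uniform in $x$, with constants depending on $\zeta$.
Since $\Lambda$ and $\nabla\Lambda$ are bounded,
$A^h=\Lambda+\frac\eps2\Lambda^2+O(\eps^2)$ and
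$\nabla A^h=\nabla\Lambda+O(\eps)$. The three terms in the first identity of
\eqref{key} are therefore
\begin{align*}
\partial_\alpha w^h&=\eps\,\partial_\alpha V\,e_3+\eps^2\partial_\alpha U
   +O(\eps^2h),\\
-\eps A^he_\alpha&=-\eps\,\partial_\alpha V\,e_3
   +\tfrac12\eps^2\,\partial_\alpha V\,\nabla V+O(\eps^3),\\
\eps(\partial_\alpha A^h)d^h&=-\eps^2t_h\,\partial_\alpha\nabla V+O(\eps^2h).
\end{align*}
The second identity gives $B^he_3=g(x,x'/h)$. Hence
$B^h=B_\zeta(x,x'/h)+O(h)$. From \eqref{taylor}, \eqref{uv} and averaging we get
\begin{equation}\label{smooth}
\begin{gathered}
I^h(y^h)\to\frac12\int_{\Omega\times Y}Q_3(B_\zeta),\qquad
\|u^h-u\|+\|v^h-v\|\to0,\\
\limsup_{h\to0}\big(\|B^h\|+\|A^h\|_{H^1}\big)\le C\big(1+\|\zeta\|_Z^2\big),
\end{gathered}
\end{equation}
where $C$ does not depend on $\zeta$.

Now let $(u,v)$ be arbitrary and $p=p(u,v)$. Let $(u_1,v_1)(x',\cdot)$ be the
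minimizer of \eqref{QH} for $p(x')$, and let $g$ be the minimizer in the
definition of $Q_2(S_{p(x')}(\xi,x_3))$. These depend linearly on $p(x')$, so
they define an element $\zeta\in Z$. By \eqref{IL},
$\frac12\int_{\Omega\times Y}Q_3(B_\zeta)=I_0^L(u,v)$.

Take smooth $\zeta_k\to\zeta$ in $Z$. Choose $h_k\downarrow0$ so that, for
$h\le h_k$, the pair built from $\zeta_k$ satisfies the three relations in
\eqref{smooth} up to an error $1/k$. Use this pair for $h_{k+1}<h\le h_k$. The
resulting family is admissible, its energy tends to $I_0^L(u,v)$, and
$(u^h,v^h)\to(u,v)$ in $L^2$. Lemma \ref{comp}(b) gives \eqref{conv}.
\end{proof}

We now add vertical loads, under the assumptions of \cite{V}. Let
$f\in L^2(\omega)$ and $f^h\in L^2(\hat\Omega^h)$ satisfy
\begin{equation}\label{load}
f^h\circ\Phi^h=h^6f,\qquad\int_{\hat\Omega^h}f^h=0,\qquad
\int_\omega x'f\,dx'=0 .
\end{equation}
The total energy and its limit are
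\[
J^h(y)=h^8I^h(y)-\frac1{h^2}\int_{\hat\Omega^h}f^hy_3,\qquad
J_0^L(u,v,\bar R)=I_0^L(u,v)-\bar R_{33}\int_\omega fv .
\]
They are defined on $H^1(\hat\Omega^h;\R^3)$ and on
$H^1(\omega;\R^2)\times H^2(\omega)\times\SO(3)$, respectively. We call $(y^h)$
a \emph{minimizing sequence} if $h^{-8}(J^h(y^h)-\inf J^h)\to0$.

\begin{theorem}[$\Gamma$-convergence; Vel\v{c}i\'c \cite{V}]\label{main}
Let $\theta\in C^2(Y)$, and assume \textup{i)--iii)} and \eqref{load}.
\begin{enumerate}
\item There is $C>0$ such that $-C\le\inf h^{-8}J^h\le0$ for all $h\le h_0$.
\item Let $(y^h)$ be a minimizing sequence. There are $\bar R^h\in\SO(3)$,
$c^h\in\R^3$ and fields $R^h$ such that, with
$\tilde y^h=(\bar R^h)^\top y^h-c^h$, the sequence $(\tilde y^h,R^h)$ is
admissible and its displacements \eqref{uv} have the following property. Every
subsequence has a further subsequence along which
\[
\bar R^h\to\bar R,\qquad u^h\wto u\ \text{ in }H^1(\omega;\R^2),\qquad
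v^h\to v\ \text{ in }H^1(\omega),\qquad v\in H^2(\omega).
\]
Every accumulation point $(u,v,\bar R)$ minimizes $J_0^L$. If $f\ne0$, then
$\bar R_{33}=\pm1$.
\item The functional $J_0^L$ attains its minimum, and
$h^{-8}J^h(y^h)\to\min J_0^L$ for every minimizing sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The work of the load.} We have $h^{-8}J^h=I^h-\ell^h$, where
\[
\ell^h(y)=\frac1\eps\int_\Omega fj^h\,y_3\circ\Phi^h .
\]
By \eqref{load}, $\int_\Omega fj^h=0$. Using \eqref{Phi}--\eqref{jac},
\eqref{load} and \eqref{avg}, we find
\[
m^h:=\frac1\eps\int_\Omega fj^h\,\Phi^h
=\Big(\frac12\int_\omega x'f\,|\nabla\theta|_h^2,\
\int_\omega f\,(\theta_0)_h\Big)+O(\eps)\to0 .
\]
The same formula bounds $m^h$ for all $h\le h_0$. For any $\bar R\in\SO(3)$,
$c\in\R^3$ and $\tilde y=\bar R^\top y-c$, put
$D=\eps^{-1}(\tilde y\circ\Phi^h-\Phi^h)$. Then
\begin{equation}\label{work}
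\ell^h(y)=e_3\cdot\bar R\Big(m^h+\int_\Omega fj^hD\Big),\qquad
\nabla_hD=\eps^{-1}(\bar R^\top F-\Id)\nabla_h\Phi^h .
\end{equation}

\emph{Step 2. Proof of 1.} Let $I^h(y)<\infty$. Take $\bar R$ from Lemma
\ref{rot}, and choose $c$ so that $D$ has mean zero. Then
$\|D\|\le C\|\nabla_hD\|\le C\delta/\eps^2\le CI^h(y)^{1/2}$. By \eqref{work},
$|\ell^h(y)|\le C+CI^h(y)^{1/2}$, and so
\begin{equation}\label{coer}
h^{-8}J^h(y)\ge\tfrac12I^h(y)-C .
\end{equation}
The rigid motions given by $\Id$ and $\diag(1,-1,-1)$ have no strain energy and
opposite values of $\ell^h$. Hence $\inf J^h\le0$.

\emph{Step 3. Convergence of the work.} Suppose that $(\tilde y^h,R^h)$ is
admissible, $(u^h,v^h)\to(u,v)$ in $L^2$, and $\bar R^h\to\bar R$. By
\eqref{work}, $\|\partial_3D^h\|\le C\eps$. By \eqref{uv},
\[
\int_TD^h\,dx_3=\big(\eps u^h-\eps(\theta_0)_hb^h,\ v^h\big).
\]
Thus $D^h\to ve_3$ in $L^2(\Omega)$, and for any constants $c^h$,
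\begin{equation}\label{limwork}
\ell^h\big(\bar R^h(\tilde y^h+c^h)\big)\to\bar R_{33}\int_\omega fv .
\end{equation}

\emph{Step 4. Proof of 2 and 3.} Given any triple $(u,v,\bar R)$, rotate the
deformations of Theorem \ref{upper} by $\bar R$. By ii) and \eqref{limwork},
$h^{-8}J^h$ tends to $J_0^L(u,v,\bar R)$ along them. Hence
$\limsup_{h\to0}\inf h^{-8}J^h\le\inf J_0^L$.

Minimizing sequences exist by 1. Let $(y^h)$ be one of them. By \eqref{coer},
$I^h(y^h)\le C$ for small $h$. Lemma \ref{comp} and Rellich's theorem provide
$\bar R^h$, $c^h$, $R^h$ and the convergent subsequences in 2. Along any
subsequence that converges to a triple $(u,v,\bar R)$, Theorem \ref{lower} and
\eqref{limwork} give
\[
J_0^L(u,v,\bar R)\le\liminf h^{-8}J^h(y^h)\le\limsup h^{-8}J^h(y^h)
\le\inf J_0^L .
\]
So $(u,v,\bar R)$ is a minimizer, and the energies converge to $\min J_0^L$
along this subsequence. Every subsequence contains such a subsequence, which
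proves 3.

Finally, let $f\ne0$ and choose $\psi\in C_c^\infty(\omega)$ with
$\int_\omega f\psi>0$. Since $I_0^L(0,s\psi)=O(s^2)$, we have
$J_0^L(0,s\psi,\Id)<0$ for small $s>0$. As $I_0^L\ge0$, every minimizer
satisfies $\int_\omega fv\ne0$. If $|\bar R_{33}|<1$, we could then lower
$J_0^L$ by replacing $\bar R$ with $\Id$ or with $\diag(1,-1,-1)$. Hence
$\bar R_{33}=\pm1$.
\end{proof}

\begin{remark}
Theorem \ref{main} differs in three details from the statement in the arXiv
version of \cite{V}.
\begin{itemize}
\item The upper bound in 1 is $C_1h^2$ there. We obtain $0$ for every $\theta$.
\item The load term of $J_0^L$ is printed there with $v+\theta(x'/h)$ in place
of $v$, and so it still depends on $h$. We have replaced the extra term by its
limit. That limit is a multiple of $\int_\omega f$, which vanishes by
\eqref{load} and \eqref{jac}.
\item We state the standing restriction $h\le h_0$ explicitly. On a range of $h$
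bounded away from $0$ and $\infty$ on which the maps $\Theta^h$ are uniformly
bi-Lipschitz, Step 2 still proves 1, with $\bar R$ taken directly from Theorem
\ref{rig} on $\hat\Omega^h$.
\end{itemize}
\end{remark}

\begin{remark}
Formula \eqref{key} explains why the limit model involves $\theta_0$ itself. To
leading order the wrinkles only change the height of a material point above the
mean plane, from $\eps x_3$ to $\eps(x_3+\theta_0)$. The bending strain is
proportional to this height. Its average across the thickness no longer
vanishes, and so it enters the stretching term of \eqref{QH}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJMT} I. Aganovi\'c, M. Jurak, E. Maru\v{s}i\'c-Paloka, Z. Tutek,
Moderately wrinkled plate, Asymptot. Anal. 16 (1998), 273--297.

\bibitem{BG} D. Blanchard, G. Griso, Decomposition of the deformations of a thin
shell. Asymptotic behavior of the Green--St Venant's strain tensor,
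J. Elasticity 101 (2010), 179--205.

\bibitem{ELLS} V. Ehrlacher, A. Leb\'ee, F. Legoll, A. Lesage, Convergence of
two-scale expansions for elastic heterogeneous plates, arXiv:2507.20874.

\bibitem{FJM1} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three-dimensional
elasticity, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, A hierarchy of plate
models derived from nonlinear elasticity by Gamma-convergence, Arch. Ration.
Mech. Anal. 180 (2006), 183--236.

\bibitem{HMP} P. Hern\'andez-Llanos, R. Mahadevan, R. Prakash, Homogenized
moderately wrinkled shell theory from 3D Koiter's linear elasticity,
arXiv:2601.11384.

\bibitem{HV} P. Hornung, I. Vel\v{c}i\'c, Derivation of a homogenized
von-K\'arm\'an shell theory from 3D elasticity, arXiv:1211.0045.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, Homogenization of
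Differential Operators and Integral Functionals, Springer, Berlin, 1994.

\bibitem{LR} H. Le Dret, A. Raoult, The nonlinear membrane model as variational
limit of nonlinear three-dimensional elasticity, J. Math. Pures Appl. 74 (1995),
549--578.

\bibitem{MT} F. Murat, L. Tartar, H-convergence, in: Topics in the Mathematical
Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{NV} S. Neukamm, I. Vel\v{c}i\'c, Derivation of a homogenized
von-K\'arm\'an plate theory from 3D nonlinear elasticity, Math. Models Methods
Appl. Sci. 23 (2013), 2701--2748.

\bibitem{V} I. Vel\v{c}i\'c, Periodically wrinkled plate model of the
F\"oppl-von K\'arm\'an type, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013),
275--307; arXiv:1104.0661.

\bibitem{V2} I. Vel\v{c}i\'c, On the general homogenization of von K\'arm\'an
plate equations from 3D nonlinear elasticity, arXiv:1306.0287.

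\end{thebibliography}

\end{document}
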